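\documentclass[]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Zeros of $\pfrak$-adic Dirichlet--Goss $L$-series]{The zeros of $\pfrak$-adic Dirichlet--Goss $L$-series and Goss's finiteness conjecture}
\author{Claude}
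\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goss conjectured that the zeros of a characteristic $p$ valued $L$-series, at any place and any exponent, generate an extension of finite separable degree. We study this conjecture at a prime $\pfrak$ of $\FF_p[\theta]$ of arbitrary degree $d$.

For $p$ odd, for every Dirichlet character, and for every exponent in an explicit open set of full measure, we prove that at most $d$ zeros share any sufficiently large absolute value. The conjecture follows for these exponents when $d<p$.

The threshold is sharp. At every prime of degree $d \geq p$ the conjecture is false, already for the Carlitz zeta function and, when $p$ is odd, at an exponent in the same open set.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Set-up}
Fix a prime number $p$, put $A := \FF_p[\theta]$, and write $A_+$ for the set of monic polynomials. Fix also an irreducible $\pfrak \in A_+$ of degree $d$. The completion $K_\pfrak$ of $\FF_p(\theta)$ contains exactly one root $\xi$ of $\pfrak$ congruent to $\theta$, and $\pi := \theta - \xi$ is a uniformizer. We normalize the valuation on an algebraic closure of $K_\pfrak$ by $v(\pi) = 1$. For $e \geq 0$ we put
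\[ \xi_e := \xi^{p^e}, \qquad t_e := \theta^{p^e} = \xi_e + \pi^{p^e}. \]
The element $\xi_e$ depends only on $e$ modulo $d$, and the letter $j$ will always run over $\ZZ/d\ZZ$. The base $p$ expansion of $y \in \ZZ_p$ is written $y = \sum y_e p^e$.

\subsubsection{Characters}
Let $\chi$ be a Dirichlet character modulo $\nfrak \in A_+$ with values in $\overline{\FF}_p$, not necessarily primitive. It can be written
\[ \chi(a) = \prod_{\zeta} a(\zeta)^{m_\zeta}, \qquad 0 \leq m_\zeta \leq p-1, \]
where $\zeta$ runs over the distinct roots of $\nfrak\pfrak$. We put
\[ \varrho := \deg \nfrak\pfrak, \qquad \nu := \Big\lfloor \frac{1}{p-1}\sum_\zeta m_\zeta \Big\rfloor, \qquad \Phi := \prod_{\pfrak(\zeta) \neq 0} (X - \zeta)^{m_\zeta}. \]
Let $\FF$ be the splitting field of $\nfrak\pfrak$ over $\FF_p$, and let $E := \FF((\pi))$ and $O := \FF[[\pi]]$.

\subsubsection{The $\pfrak$-adic $L$-series}
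For $a \in A$ prime to $\pfrak$, the element $\langle a \rangle := a/a(\xi)$ is a $1$-unit. For $y \in \ZZ_p$, Goss's $\pfrak$-adic $L$-series \cite[Ch.~8]{Gbook} is
\[ L(\chi,x,y) := \sum_{N \geq 0} S_N(y) x^N, \qquad S_N(y) := \sum_{\substack{a \in A_+,\ \pfrak \nmid a \\ \deg a = N}} \chi(a) \langle a \rangle^y \in O. \]
It is entire in $x$; see \eqref{entire} below. Our $x$ is the reciprocal of Goss's variable. His exponent also has a component in $\ZZ/(p^d-1)\ZZ$, which we absorb into $\chi$. The case $\nfrak = 1$ gives the identity component of the $\pfrak$-adic Carlitz zeta function.

\subsubsection{Two examples} \label{examples}
1. If $y$ is a positive integer divisible by $p^d-1$, then $\langle a \rangle^y = a^y$, and
\begin{equation} \label{euler}
L(1,x,y) = (1 - \pfrak^y x^d) \sum_{a \in A_+} a^y x^{\deg a}.
\end{equation}
The first factor supplies $d$ \emph{trivial zeros}, all of the same absolute value.

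2. Take $p = 2$, $\pfrak = \theta^2+\theta+1$ and $y = 5$, so that $\langle a \rangle^5 = a(\xi)a(\theta)a(\theta^4)$. Then $L(1,x,5)$ is a cubic, congruent to $1-x^2$ modulo $\pi$, with leading coefficient $(\theta-\xi)(\theta^4-\xi)(\theta^4-\theta)$. It has exactly one zero of negative valuation.

\subsection{The Theorems of Wan and Sheats and Goss's Conjectures} \

Wan \cite{Wan} proved that the $\infty$-adic zeros of the zeta function of $\FF_p[\theta]$ have pairwise distinct absolute values. In particular they are simple and lie in $\FF_p((1/\theta))$. Diaz-Vargas \cite{DV} simplified the proof, Sheats \cite{Sh} extended it to $\FF_q[\theta]$, and primes of degree one are treated in \cite{DVPC}. Guided by the results at $\infty$, Goss \cite[Conjectures 4 and 5]{Grh} proposed a generalized Riemann hypothesis in two parts, for all $L$-series of arithmetic origin, all places and all exponents. For our series they read as follows. \medskip

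(F) {\it The maximal separable subextension of the field generated over $E$ by the zeros of $L(\chi,x,y)$ is finite.}

(R) {\it There is at most one zero of each sufficiently large absolute value.} \medskip

Goss himself then found that the trivial zeros lead to counterexamples to (R) at places of higher degree \cite{Gimp}. He kept (F), which this construction does not refute. B\"ockle \cite{Bo} determined the zeros for one ring of genus one. Kramer-Miller and Upton \cite{KMU} studied the zeta functions of ordinary curves, and corrected (R) by replacing one zero with $d$ zeros.\footnote{The $\pfrak$-adic statement in \cite[\S 1.2]{KMU} gives every positive slope multiplicity exactly $d$. The second example above shows that for $d>1$ one can ask only for multiplicity at most $d$. We use no result of that paper.} These papers concern zeta functions. For a general character the Cartier operator governing $L(\chi,x,y)$ modulo $\pi$ may be singular, and then the expected leading terms of the $S_N(y)$ vanish.

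\subsubsection{New Results}
Call a digit of $y$ \emph{intermediate} if it is neither $0$ nor $p-1$. Our first result, Theorem \ref{main}, holds for every $\chi$ and every $\pfrak$: \medskip

{\it If $y$ has at least $2p\varrho$ intermediate digits, then $L(\chi,x,y)$ has at most $d$ zeros, counted with multiplicity, of each sufficiently large absolute value.} \medskip

For these exponents (F) follows whenever $d < p$; see Corollary \ref{finite}. Our second result, Theorem \ref{counter}, disproves (F) at all the remaining primes: \medskip

{\it If $d \geq p$, there is an exponent $y$, with all digits $0$ or $1$ and infinitely many equal to $1$, such that the zeros of $L(1,x,y)$ generate an extension of $K_\pfrak$ of infinite separable degree.} \medskip

For odd $p$, the exponents with at least $2pd$ intermediate digits form a dense open set of full measure. Thus the Carlitz zeta function satisfies (F) throughout this set if and only if $d<p$. The positive result has two limitations. It says nothing about exponents with fewer than $2p\varrho$ intermediate digits, and its proof needs the constant field to be prime.

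As in \cite{TW} and \cite{KMU}, we start from a trace formula. In \S\ref{count} we show that, on suitable large circles, $L(\chi,x,y)$ is dominated by the top coefficient of a twisted special polynomial, provided that this coefficient is not abnormally small. That proviso is Proposition \ref{nonvan}. Its proof uses the fact that $t_e$ is inseparable over the field generated by the later points $t_{e+1}, t_{e+2}, \dots$, which forces $t_e$ to be in general position with respect to them. The counterexamples are built in \S\ref{wild}.

\section{Top coefficients of special polynomials}

\subsection{Exact polynomials and the trace formula}
Let $R$ be a commutative $\FF_p$-algebra. For a set $M$ of polynomials, $M_{<T}$ denotes the subset of those of degree less than $T$. Call an integer $i \geq 0$ \emph{admissible} if $i \not\equiv -1 \pmod p$. The Cartier operator $\Car$ is the $R$-linear map on $R[X]$ which kills $X^i$ for admissible $i$ and sends $X^{pi+p-1}$ to $X^i$. Its kernel $\Ex(R)$ consists of the derivatives, which we call \emph{exact} polynomials. It is stable under translations of $X$, and it is a free $R[X^p]$-module with basis $1, X, \dots, X^{p-2}$.

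Let $g = \prod_i (X - \tau_i) \in R[X]$ and $N := \lfloor \deg g/(p-1) \rfloor$. The trace formula of \cite{An} for the affine line (see also \cite{TW}) states that
\begin{equation} \label{trace}
Z(g,x) := \sum_{a \in A_+} x^{\deg a} \prod_i a(\tau_i) = \det\big(1 - (-1)^{\deg g} x \, \Car \circ g \ \big|\ R[X]_{<N}\big).
\end{equation}
Hence $\deg Z(g,x) \leq N$. We write $\Delta(g)$ for the coefficient of $x^N$, and we put $T(g) := \deg g + N$.

\begin{lemma} \label{detlem}
Up to sign, $\Delta(g)$ is the determinant, in the monomial bases, of the reduction map $\Ex(R)_{<T(g)} \to R[X]/(g)$.
\end{lemma}
\begin{proof}
We have $\lfloor T(g)/p \rfloor = N$. The quotient of $R[X]_{<T(g)}$ by $\Ex(R)_{<T(g)}$ is therefore identified by $\Car$ with $R[X]_{<N}$. Its quotient by $gR[X]_{<N}$ is $R[X]/(g)$. So both determinants agree up to sign with that of the sum map $\Ex(R)_{<T(g)} \oplus gR[X]_{<N} \to R[X]_{<T(g)}$.
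\end{proof}

\subsection{Clusters of roots}
\subsubsection{Schur polynomials} \label{schur}
Let $P = \prod_{l=1}^w (u - z_l)$. For $i_1 > \dots > i_w \geq 0$, the determinant of $u^{i_1}, \dots, u^{i_w}$ modulo $P$ is, up to sign, the Schur polynomial $s_\lambda(z_1,\dots,z_w)$ with $\lambda_l = i_l - (w-l)$. The first $w$ admissible exponents are those less than
\[ \mu(w) := w + \lfloor w/(p-1) \rfloor, \]
and they give the partition $\lambda^w$ with parts
\[ \lambda^w_l := \lfloor (w-l)/(p-1) \rfloor, \qquad 1 \leq l \leq w. \]
Any other $w$ admissible exponents give a partition strictly containing $\lambda^w$.

Give the $z_l$ weights $0 \leq b_1 \leq \dots \leq b_w \leq \infty$, with the convention $0 \cdot \infty = 0$. In a semistandard tableau the entries of row $l$ are at least $l$. Hence every monomial of $s_\lambda$ has weight at least $\sum_l \lambda_l b_l$.

\begin{definition}
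A \emph{cluster} at $\xi_j$ is a polynomial $P = \prod_{l=1}^w (X - \xi_j - z_l)$ in which each $z_l$ is either $0$ or $\pi^{p^e}$ with $e \equiv j$, and no value is repeated more than $p-1$ times. Ordering the $z_l$ by increasing valuation, we put $\wt(P) := \sum_l \lambda^w_l v(z_l)$, which is finite.

A \emph{standard} polynomial is a product $\Psi = \Phi \prod_j P_j$, with $P_j$ a cluster at $\xi_j$. We put $\wt(\Psi) := \sum_j \wt(P_j)$.
\end{definition}

\begin{lemma} \label{local}
Let $P$ be a cluster of degree $w$ at $\xi_j$. The cokernel of $\Ex(O) \to O[X]/(P)$ has length $\wt(P)$. If $F \in \Ex(O)$ is divisible by $P$, then its reduction modulo $\pi$ is divisible by $(X-\xi_j)^{\mu(w)}$.
\end{lemma}
\begin{proof}
Group the indices $l$ into blocks according to the value of $z_l$. A tableau of shape $\lambda^w$ has weight $\wt(P)$ exactly when each row is filled with indices from its own block, and it then contributes $\pi^{\wt(P)}$ to $s_{\lambda^w}(z)$. A block has $h \leq p-1$ rows, whose lengths take at most two consecutive values. It can therefore be filled in $\binom{h}{i}$ ways, where $i$ is the number of longer rows. This number is prime to $p$, so $v(s_{\lambda^w}(z)) = \wt(P)$. For $\lambda \supsetneq \lambda^w$ we have $v(s_\lambda(z)) > \wt(P)$.

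Put $u = X - \xi_j$. By Cramer's rule, each $u^i$ with $i \geq \mu(w)$ admissible is congruent modulo $P$ to a combination of the first $w$ admissible powers of $u$, with coefficients in $\pi O$. Both claims follow.
\end{proof}

\subsubsection{Several clusters}
For $c \geq 0$ let $E_c := \FF((\pi^{p^c}))$. Let $\Psi = \Phi\prod_j P_j$ be standard, with none of $t_0, \dots, t_{c-1}$ among its roots, so that $\Psi \in E_c[X]$. Put $\mu_j := \mu(\deg P_j)$. Let $M$ be the space of multiples of $\Psi$ in $\Ex(E_c)$, and let $\overline M$ be the space of multiples of $\Phi \prod_j (X-\xi_j)^{\mu_j}$ in $\Ex(\FF)$. By Lemma \ref{local}, integral elements of $M$ reduce into $\overline M$.

The space $\overline M$ is cut out of $\Ex(\FF)$ by $\deg \Psi$ linear conditions, each of which is the vanishing of a Taylor coefficient of admissible order. Call $T \geq 0$ \emph{regular} if these conditions are independent on $\Ex(\FF)_{<T}$. In that case $\overline M_{<T}$ has dimension
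\[ \varepsilon(T) := T - \lfloor T/p \rfloor - \deg \Psi. \]
We use this formula to define $\varepsilon(T)$ for all $T \in \ZZ$.

\begin{lemma} \label{global}
\textup{(1)} If $\varepsilon(T) \leq -\varrho$, then $\overline M_{<T} = 0$. If $\varepsilon(T) \geq (p-1)\varrho$, then $T$ is regular.

\textup{(2)} Let $T$ be regular. Then $\dim M_{<T} = \varepsilon(T)$, the space $M$ contains a monic integral polynomial of every admissible degree $\geq T$, and the cokernel of $\Ex(O)_{<T} \to O[X]/(\Psi)$ has length $\wt(\Psi)$.
\end{lemma}
\begin{proof}
(1) Put $\gamma = p/(p-1)$. We have
\[ T \leq \gamma(\deg\Psi + \varepsilon(T)) \leq T+1, \quad \gamma \deg P_j - 1 < \mu_j \leq \gamma \deg P_j, \quad m_\zeta \geq \gamma m_\zeta - 1. \]
If $\varepsilon(T) \leq -\varrho$, these give $T \leq \gamma\deg\Psi - \varrho \leq \deg\Phi + \sum \mu_j$, so $\overline M_{<T} = 0$.

If $\varepsilon(T) \geq (p-1)\varrho$, they give $T \geq \gamma \deg\Psi + p\varrho - 1 \geq \deg \Pi$, where
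\[ \Pi := \prod_j (X-\xi_j)^{p\lceil \mu_j/p \rceil} \prod_{\Phi(\zeta) = 0} (X-\zeta)^p \in \FF[X^p]. \]
Hence $\Ex(\FF)_{<T}$ maps onto $\Ex(\FF)/\Pi\Ex(\FF)$. The conditions are then independent, by the Chinese remainder theorem over $\FF[X^p]$.

(2) Every $T' \geq T$ is regular. The integral elements of $M_{<T'}$ reduce onto a subspace of $\overline M_{<T'}$ of dimension $\dim M_{<T'} \geq \varepsilon(T') = \dim \overline M_{<T'}$. So equality holds and the reduction is surjective. For admissible $i \geq T$, the space $\overline M$ has an element of degree $i$, and a lift to $M_{<i+1}$ is monic up to a unit.

It follows that $\Ex(O)_{<T}$ and $\Ex(O)$ have the same image in $O[X]/(\Psi)$. The $p$-th powers of the factors $P_j$ and $(X-\zeta)^{m_\zeta}$ are pairwise comaximal in $O[X^p]$, so the cokernel may be computed one factor at a time. The factors of $\Phi$ contribute nothing, as $m_\zeta \leq p-1$. The others are covered by Lemma \ref{local}.
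\end{proof}

\subsection{Non-vanishing}
For independent variables $\tau_i$, the non-vanishing of $\Delta(g)$ is a generic ordinarity statement for cyclic covers of the line, of the kind proved by Bouw \cite{Bou}. We need an estimate in which some of the $\tau_i$ are arbitrary constants and the others are Frobenius conjugates of one another. The argument can be read as a sequence of elementary modifications of Raynaud's bundle of exact differentials \cite{Ra}.

\begin{proposition} \label{nonvan}
Let $Q = \prod_{e<c} (X - t_e)^{y_e}$, where at least $2p\varrho$ of the digits $y_0, \dots, y_{c-1}$ are intermediate. There is a constant $C$ such that
\[ v(\Delta(Q\Psi)) \leq \wt(\Psi) + C \deg(Q\Psi) \]
for every standard $\Psi$ having none of $t_0,\dots,t_{c-1}$ as a root.
\end{proposition}
\begin{proof}
Put $T_0 = T(Q\Psi)$. Then $\varepsilon(T_0) = \deg Q \geq 2p\varrho$, so $T_0$ is regular. By Lemma \ref{detlem}, $v(\Delta(Q\Psi))$ is the length of the cokernel of $\Ex(O)_{<T_0} \to O[X]/(Q\Psi)$. By Lemma \ref{global}(2) and the snake lemma, this length is $\wt(\Psi)$ plus the valuation of the determinant of $F \mapsto F/\Psi \bmod Q$ on the integral elements of $M_{<T_0} \otimes E$. Replacing $F/\Psi$ by $F$ can only increase that valuation. The determinant has the fixed size $\deg Q$.

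Suppose that no $C$ exists. By the theory of elementary divisors, we find a sequence $(\Psi_\iota)$, with $D_\iota := \deg(Q\Psi_\iota)$, and exact multiples $F_\iota \in E[X]$ of $\Psi_\iota$ such that
\begin{equation} \label{bad}
\deg F_\iota < T(Q\Psi_\iota), \qquad v(F_\iota) = 0, \qquad v(F_\iota \bmod Q)/D_\iota \to \infty.
\end{equation}
Here the valuation of a polynomial is the least valuation of a coefficient. \medskip

\emph{Step 1: passing to a limit.} Fix a non-principal ultrafilter on the indices $\iota$. Call a sequence $(x_\iota)$ of scalars or polynomials \emph{moderate} if the limit of $v(x_\iota)/D_\iota$ along the ultrafilter is not $-\infty$, and \emph{negligible} if it is $+\infty$. From now on we drop the index, so that $\Psi$, $T_0$ and $T$ stand for sequences.

For $0 \leq e \leq c$, let $\KK_e$ be the field of moderate sequences in $E_e$ modulo negligible ones. Let $\mathcal M_e$ be the $\KK_e$-space of moderate sequences of multiples of $\Psi$ in $\Ex(E_e)$, modulo negligible ones. The elements $\pi^{ip^e}$, $0 \leq i < p$, form an orthogonal basis of $E_e$ over $E_{e+1}$. Therefore
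\[ \KK_e = \KK_{e+1}(t_e), \qquad [\KK_e : \KK_{e+1}] = p, \qquad \mathcal M_e = \mathcal M_{e+1} \otimes \KK_e. \]
Put $Q_e := \prod_{e \leq i < c}(X-t_i)^{y_i} \in E_e[X]$. Let $V_e(T) \subset \mathcal M_e$ consist of those $F$ for which both $F \bmod Q_e$ and the part of $F$ in degrees $\geq T$ are negligible. Let $h_e(T)$ be its dimension. By \eqref{bad}, $h_0(T_0) > 0$. \medskip

\emph{Step 2: the case $e = c$.} Suppose that the sequence $\varepsilon(T)$ is constant. We claim that
\begin{equation} \label{base}
h_c(T) = 0 \ \text{ if } \varepsilon(T) \leq -\varrho, \qquad h_c(T) \leq \max\{\varepsilon(T), (p-1)\varrho\} \ \text{ always.}
\end{equation}
A non-zero element of $V_c(T)$, scaled termwise to valuation $0$, reduces to a non-zero element of $\overline M_{<T}$ for almost all $\iota$. So the first claim follows from Lemma \ref{global}(1). For the second we may increase $T$ and assume $\varepsilon(T) \geq (p-1)\varrho$. Using the monic polynomials of Lemma \ref{global}(2), we can represent each element of $V_c(T)$ by a sequence in $M_{<T}$. These spaces have orthonormal bases of size $\varepsilon(T)$, which proves the claim. \medskip

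\emph{Step 3: from $e+1$ to $e$.} We claim that
\begin{equation} \label{rec}
h_e(T) \leq \max\{h_{e+1}(T) - y_e,\ h_{e+1}(T-p)\}.
\end{equation}
Consider the reduction map
\[ V_{e+1}(T) \longrightarrow \KK_{e+1}[X]/(X^p - t_{e+1}). \]
Let $W$ be its image and $r = \dim W$.

Let $F$ lie in the kernel, with negligible remainder $F_0$. Note that $F_0$ is exact. We have $\Psi^p \equiv \Psi(t_e)^p \pmod{X^p - t_{e+1}}$ and $v(\Psi(t_e)) \leq p^e D$. Subtracting the negligible sequence $F_0\Psi^p/\Psi(t_e)^p$, we may therefore assume $F = (X^p - t_{e+1})F_1$. The quotient $F_1$ is a moderate exact multiple of $\Psi$. Long division shows that its part in degrees $\geq T-p$ is negligible. So is $F_1 \bmod Q_{e+1}$, because the fixed polynomials $X^p - t_{e+1}$ and $Q_{e+1}$ are coprime. Thus $F_1 \in V_{e+1}(T-p)$, and
\[ h_{e+1}(T) - r \leq h_{e+1}(T-p). \]

Now $\KK_{e+1}[X]/(X^p - t_{e+1})$ is a \emph{field}, identified with $\KK_e$ by $X \mapsto t_e$. On it $d/dX$ is a derivation with field of constants $\KK_{e+1}$. By the Wronskian criterion, a basis of $W$ has non-zero Wronskian. Since $r \leq p$, this says that the first $r$ Taylor coefficients at $t_e$ are independent linear forms on $W \otimes \KK_e \subset \KK_e[X]/(X-t_e)^p$. The space $V_e(T)$ is the subspace of $V_{e+1}(T) \otimes \KK_e$ on which the first $y_e$ Taylor coefficients at $t_e$ vanish. Hence $h_e(T) = h_{e+1}(T) - \min\{r,y_e\}$, and \eqref{rec} follows. \medskip

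\emph{Step 4: conclusion.} Iterating \eqref{rec}, we find a subset $I \subset \{0,\dots,c-1\}$ such that
\[ 0 < h_0(T_0) \leq h_c(T) - U, \qquad \text{where } T = T_0 - p|I|, \quad U = \sum_{e<c,\ e \notin I} y_e. \]
Put $U' = \sum_{e \in I}(p-1-y_e)$. Then $\varepsilon(T) = U - U' \leq U$. As $h_c(T) > U$, \eqref{base} forces $U < (p-1)\varrho$ and $U - U' > -\varrho$. Hence $U + U' < 2p\varrho$. But each intermediate digit contributes at least $1$ to $U + U'$, a contradiction.
\end{proof}

\section{Counting the zeros on a circle} \label{count}

\subsection{Sorting the terms by their digits}
Fix $y \in \ZZ_p$ and regard it as a sum of labelled \emph{summands}, $y_e$ of which equal $p^e$. Those with $e \equiv j \pmod d$ are said to be of \emph{class} $j$, and we list them as $b_{j,1} \leq b_{j,2} \leq \cdots$. We put $b_{j,l} = 0$ for $l \leq 0$, and $b_{j,l} = \infty$ once the list is exhausted. Then
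\begin{equation} \label{growth}
b_{j,l+p-1} \geq p^d b_{j,l}.
\end{equation}
For $k, w \in \ZZ$ let
\[ B_j(k) := \sum_{l \leq k} b_{j,l}, \qquad G_j(w) := \sum_{i \geq 1} B_j(w - i(p-1)). \]
These functions are convex and non-decreasing, and $G_j(w) = \sum_{l} \lambda^w_l b_{j,l}$ for $w \geq 0$.

For $n = (n_j) \in \ZZ^d$ let $|n| := \sum_j n_j$, and put
\begin{gather*}
w_j(n) := m_{\xi_j} + pn_{j+1} - n_j, \qquad k_j(n) := w_j(n) - (p-1), \\
H(n) := \sum_j G_j(w_j(n)), \qquad H_1(n) := \sum_j B_j(k_j(n)).
\end{gather*}
With $\one = (1,\dots,1)$ we have $H(n) = \sum_{i \geq 0} H_1(n - i\one)$. By \eqref{growth}, adding $\one$ to $n$ multiplies $H$ and $H_1$ by at least $p^d$, and $G_j(w+p-1) \geq p^d G_j(w)$.

For a finite set $J$ of summands, let $y_J$ be their sum, and let $\kappa_j$ be the number of class $j$. Expanding $\langle a \rangle^y$ as a product over the summands gives
\begin{equation} \label{expand}
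S_N(y) = \sum_J S_N[J], \qquad S_N[J] := \sum_{\substack{a \in A_+,\ \pfrak \nmid a \\ \deg a = N}} \chi(a) \prod_{b \in J} (\langle a \rangle^b - 1).
\end{equation}

The vectors $(pn_{j+1} - n_j)_j$ form the kernel of $(r_j) \mapsto \sum r_jp^j \bmod (p^d-1)$, since they lie in it and span a lattice of index $p^d-1$. Hence there is a unique $n = n(J)$ for which the integers $r_j := w_j(n) - \kappa_j$ lie in $[0,p-1]$ and are not all zero. Define the standard polynomial
\[ g_J := \Phi \prod_j \Big( (X-\xi_j)^{r_j} \prod_{b \in J \text{ of class } j} (X - \xi_j - z_b) \Big), \qquad z_b = \pi^b. \]
Its cluster at $\xi_j$ has degree $w_j(n)$, and $\lfloor \deg g_J/(p-1) \rfloor = \nu + |n|$.

For $a$ prime to $\pfrak$ and $b$ of class $j$, we have $\langle a \rangle^b = a(\xi_j + z_b)/a(\xi_j)$. We also have $\prod_j a(\xi_j)^{pn_{j+1} - n_j} = 1$. As some $r_j$ is positive, the multiples of $\pfrak$ do not contribute to $Z(g_J,x)$. Therefore
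\begin{equation} \label{special}
L(\chi,x,y_J) = Z(g_J,x),
\end{equation}
and this identity remains valid when the $z_b$ are indeterminates.

\begin{lemma} \label{terms}
Let $n = n(J)$.
\begin{enumerate}
\item If $N > \nu + |n|$, then $S_N[J] = 0$.
\item For all $N$, $v(S_N[J]) \geq y_J \geq H_1(n)$.
\item If $N = \nu + |n|$, then $v(S_N[J]) \geq H(n)$. If moreover $J$ contains a summand $b > b_{j,k_j(n)}$ of class $j$, then $v(S_N[J]) \geq H(n) + b - b_{j,k_j(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard the $z_b$ as indeterminates. Then $S_N[J]$ is the sum of those monomials, in the coefficient of $x^N$ in $Z(g_J,x)$, which involve every $z_b$. This gives (1). It also gives (2), because $\kappa_j \geq k_j(n)$.

For (3), apply Lemma \ref{detlem} over $R = \FF[[z_b : b \in J]]$. Split $R[X]/(g_J)$ by the Chinese remainder theorem and use the Laplace expansion. By \S\ref{schur}, $\Delta(g_J)$ is an $R$-linear combination of products $\prod_j s_{\lambda(j)}$, where $\lambda(j) \supseteq \lambda^{w_j(n)}$ and $s_{\lambda(j)}$ is taken in the variables of class $j$.

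Now give the $z_b$ non-negative weights such that, for $1 \leq l \leq k_j(n)$, the $l$-th smallest weight in class $j$ is at least $b_{j,l}$. Then every monomial of $\Delta(g_J)$ has weight at least $H(n)$. This applies when each $z_b$ has weight $b$. It still applies after one weight $b > b_{j,k_j(n)}$ is lowered to $b_{j,k_j(n)}$. Since $z_b$ divides $S_N[J]$, both bounds follow.
\end{proof}

If $S_N[J] \neq 0$, then $(p-1)N \leq \deg g_J \leq |J| + (p-1)\varrho$. So, uniformly in $y$,
\begin{equation} \label{entire}
v(S_N(y)) \geq p^{N-\varrho} - 1.
\end{equation}
In particular, on each disc $L(\chi,x,y)$ depends continuously on $y$ for the supremum norm.

\subsection{A minimization problem}
For the rest of this section $p$ is odd, so that $d/(p^d-1) \leq 1/2$ and $p^d/(p^d-1) \leq 3/2$. For $\sigma > 0$ put
\[ \LL_\sigma(n) := H(n) - \sigma|n|, \qquad \ell(\sigma) := \min_{n \in \ZZ^d} \LL_\sigma(n). \]
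Up to a constant, $\LL_\sigma$ is the sum of the functions $G_j(w_j) - \sigma w_j/(p-1)$, each of which tends to $\infty$ as $w_j \to \pm\infty$. So the minimum exists, and $\ell$ is concave and piecewise linear.

Convexity of the $G_j$ makes $H$ submodular for the coordinatewise minimum and maximum:
\begin{equation} \label{submod}
H(n \wedge n') + H(n \vee n') \leq H(n) + H(n').
\end{equation}
The monotonicity in the next lemma is the standard consequence of this inequality; see \cite{To}.

\begin{lemma} \label{min}
Let $n$ minimize $\LL_\sigma$, and write $w_j = w_j(n)$.
\begin{enumerate}
\item We have $H(n) \leq p^d\sigma/2$, $H(n+\one) \geq d\sigma$, and $G_j(w_j + p) \geq \sigma$ for all $j$.
\item If $n'$ minimizes $\LL_{\sigma'}$ and $\sigma < \sigma' < 2\sigma$, then $n \leq n' \leq n + \one$.
\item If $\ell$ is affine on $[\sigma - \delta, \sigma + \delta]$, where $0 < \delta < \sigma$, then $\LL_\sigma(n') \geq \ell(\sigma) + \delta$ for all $n' \neq n$.
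\item For all $n'$ we have $H_1(n') - \sigma|n'| \geq \ell(\sigma) - 3\sigma/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Comparing $n$ with $n - \one$ gives $(1-p^{-d})H(n) \leq d\sigma$, whence the first bound. Comparing with $n + \one$ gives the second. Raising $n_{j+1}$ by $1$ raises $w_j$ by at most $p$ and raises no other $w_i$, which gives the third.

(2) By \eqref{submod},
\[ \LL_\sigma(n \wedge n') + \LL_{\sigma'}(n \vee n') \leq \ell(\sigma) + \ell(\sigma') - (\sigma' - \sigma)(|n| - |n \wedge n'|), \]
so $n \leq n'$. Suppose that the largest coordinate of $n' - n$ is at least $2$. If $n'-n$ is constant, then $H(n') \geq p^d H(n+\one) \geq p^d\sigma$. Otherwise choose $j$ so that the maximum is attained at $j+1$ but not at $j$. Then $w_j(n') \geq w_j + 2p-1$, and again $H(n') \geq p^d G_j(w_j+p) \geq p^d\sigma$. Both cases contradict $H(n') \leq p^d\sigma'/2$.

(3) The vector $n$ also minimizes $\LL_{\sigma - \delta}$ and $\LL_{\sigma + \delta}$. Hence
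\[ \LL_\sigma(n \wedge n') \geq \ell(\sigma) + \delta(|n| - |n \wedge n'|), \quad \LL_\sigma(n \vee n') \geq \ell(\sigma) + \delta(|n \vee n'| - |n|). \]
Add these and apply \eqref{submod}.

(4) The left side attains its minimum, for the same reason as $\LL_\sigma$, and we may take $n'$ to be a minimizer. Comparison with $n' - \one$ gives $H_1(n') \leq 3d\sigma/2$. Therefore $H(n') - H_1(n') \leq H_1(n')/(p^d-1) \leq 3\sigma/4$.
\end{proof}

\subsection{The dominant term}
\begin{proposition} \label{dominant}
Suppose that at least $2p\varrho$ of the digits $y_0,\dots,y_{c-1}$ are intermediate, and let $0 < \eta < 1$. There is a constant $\sigma_1$, depending only on $\chi$, $\pfrak$, $\eta$ and these digits, with the following property.

If $\sigma \geq \sigma_1$, if $\ell$ is affine on $[(1-\eta)\sigma, (1+\eta)\sigma]$, and if $n$ minimizes $\LL_\sigma$, then on the circle $v(x) = -\sigma$ the term of degree $\nu + |n|$ of $L(\chi,x,y)$ has strictly smaller valuation than every other term.
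\end{proposition}
\begin{proof}
Write $w_j = w_j(n)$, $k_j = k_j(n)$ and $N^* = \nu + |n|$. Let $J^*$ consist, in each class $j$, of all summands
\[ b \leq \max\{b_{j,k_j},\ \sigma/(2p)\}. \]
This set is finite since $H(n)$ is finite. Let $\kappa_j$ be its number of summands of class $j$, so that $\kappa_j \geq k_j$.

We claim that $n(J^*) = n$. For every $k$ we have $G_j(k+p-1) \leq \frac32 B_j(k) \leq \frac32 p\, b_{j,k}$. By Lemma \ref{min}(1), it follows that $b_{j,w_j+1} > \sigma/(2p)$ for all $j$, and that $b_{j,w_j} > \sigma/(2p)$ for some $j$. By \eqref{growth}, these numbers also exceed $b_{j,k_j}$. So $\kappa_j \leq w_j$ for all $j$, with strict inequality for some $j$. This proves the claim.

For large $\sigma$, the set $J^*$ contains all summands less than $p^c$. Thus $g_{J^*} = Q\Psi$ as in Proposition \ref{nonvan}. The roots of $Q$ come first in the ordering of each cluster, so $\wt(\Psi) \leq \wt(g_{J^*}) = H(n)$. Moreover $b_{j,k_j} \leq H(n) \leq p^d\sigma/2$, whence $\deg g_{J^*} = O(\log\sigma)$ by \eqref{growth}. By \eqref{special}, the sum of the $S_{N^*}[J]$ over $J \subset J^*$ is $\Delta(g_{J^*})$. Proposition \ref{nonvan} now gives
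\begin{equation} \label{mainterm}
v\Big(\sum_{J \subset J^*} S_{N^*}[J]\Big) - \sigma(N^* - \nu) \leq \ell(\sigma) + O(\log\sigma).
\end{equation}

Consider any pair $(N,J)$ with $S_N[J] \neq 0$ that does not occur in \eqref{mainterm}. We bound $v(S_N[J]) - \sigma(N-\nu) - \ell(\sigma)$ from below. By Lemma \ref{terms}(1) there are three cases.
\begin{itemize}
\item If $N < \nu + |n(J)|$, it is at least $\sigma/4$, by Lemmas \ref{terms}(2) and \ref{min}(4).
\item If $N = \nu + |n(J)|$ and $n(J) \neq n$, it is at least $\eta\sigma$, by Lemmas \ref{terms}(3) and \ref{min}(3).
\item If $N = N^*$ and $n(J) = n$, then $J$ contains a summand $b \notin J^*$, of class $j$ say. By Lemma \ref{terms}(3) it is at least $b - b_{j,k_j} \geq 2b/3 \geq \sigma/(3p)$.
\end{itemize}
For large $\sigma$ all three bounds exceed the error term in \eqref{mainterm}. The proposition follows from \eqref{expand}.
\end{proof}

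\begin{theorem} \label{main}
Suppose that at least $2p\varrho$ of the digits $y_0, \dots, y_{c-1}$ of $y \in \ZZ_p$ are intermediate. There is a constant $\sigma_0$, depending only on $\chi$, $\pfrak$ and these digits, such that for every $\sigma \geq \sigma_0$ the series $L(\chi,x,y)$ has at most $d$ zeros of valuation $-\sigma$, counted with multiplicity.
\end{theorem}
\begin{proof}
The slopes of $\ell$ are integers. By Lemma \ref{min}(2) they vary by at most $d$ on $[4\sigma/5, 6\sigma/5]$, so $\ell$ has at most $d$ break points inside this interval. Each half of the interval therefore contains a subinterval of length $\sigma/(5d+5)$ on which $\ell$ is affine. Let $\sigma_- < \sigma < \sigma_+$ be their midpoints, and let $n_\pm$ minimize $\LL_{\sigma_\pm}$.

For large $\sigma$, Proposition \ref{dominant} applies to $\sigma_-$ and $\sigma_+$ with $\eta = 1/(12d+12)$. The number of zeros with $\sigma_- < -v(x) < \sigma_+$ is then $|n_+| - |n_-|$. This is at most $d$, by Lemma \ref{min}(2).
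\end{proof}

\begin{corollary} \label{finite}
Suppose that $y$ has at least $2p\varrho$ intermediate digits. Then all but finitely many zeros of $L(\chi,x,y)$ have degree at most $d$ over $E$. If $d<p$, the zeros generate a finite extension of $K_\pfrak$, and so \textup{(F)} holds.
\end{corollary}
\begin{proof}
The zeros are algebraic over $E$, and conjugate zeros have the same valuation. Extensions of $E$ of degree less than $p$ are separable and tamely ramified, so there are only finitely many of them.
\end{proof}

\begin{remark}
Statements (F) and (R) are empty when $y$ is a positive integer, since $L(\chi,x,y)$ is then a polynomial. Theorem \ref{main} does have content there, because $\sigma_0$ is constant on a residue class modulo $p^c$. For $\chi = 1$, every such class contains arbitrarily large multiples of $p^d-1$, and \eqref{euler} shows that the bound $d$ cannot be lowered.
\end{remark}

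\section{Primes of degree at least $p$ and wild ramification} \label{wild}
In this section $p$ is any prime, $d \geq p$, and $\nfrak = 1$, so that $E = K_\pfrak$. Like Goss in \cite[\S 5]{Gimp}, we build an exponent by repeatedly appending distant digits. The zeros that we produce will be very close to inseparable elements. Wan's theorem at $\infty$ will show that they are nevertheless separable.

\subsection{Wild circles}
Call $\sigma > 0$ \emph{wild} for $y$ if the following two conditions hold.
\begin{itemize}
\item The number $p\sigma$ is an integer congruent to $1$ modulo $p$.
\item On the circle $v(x) = -\sigma$, two terms $S_N(y)x^N$ and $S_{N+p}(y)x^{N+p}$ have the same valuation, and every other term has valuation larger by at least $\sigma/2$.
\end{itemize}
The circle then carries exactly $p$ zeros. By Weierstrass preparation they are the roots of a polynomial over $E$, which is irreducible because $\sigma$ has denominator $p$. By the continuity noted after \eqref{entire}, it is an open condition on $y$ that $\sigma$ be wild. The same holds for the condition that $\sigma$ be wild and these $p$ zeros be distinct.

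Call a positive integer \emph{balanced} if its digits are $0$ or $1$, its units digit is $1$, and for some $m$ it has exactly $(p-1)m$ summands in every class. An example is $\sum_{e < (p-1)d} p^e$. A balanced integer is divisible by $p^d-1$.

\begin{lemma} \label{step}
Every $p$-adic neighbourhood of a balanced integer contains, for some arbitrarily large $\sigma$, a larger balanced integer for which $\sigma$ is wild and the $p$ zeros of valuation $-\sigma$ are distinct.
\end{lemma}
\begin{proof}
Suppose that the given integer has $(p-1)m$ summands in each class, and put $w = (p-1)(m+1)$. Append digits $1$ at distant positions to obtain an integer $y'$ with $w-1$ summands in class $p-1$ and $w$ summands in every other class. Let $y'' = y' + p^e$, where $e \equiv -1 \pmod d$ is large. Write $J'$ and $J''$ for the two sets of summands.

We have $n(J') = n' := (m+1)\one$, with $w_j(n') = w$ for all $j$. Let $n''$ be obtained from $n'$ by raising the coordinates $0, 1, \dots, p-1$ by $1$; here we use $d \geq p$. Then $w_j(n'')$ exceeds the number of summands of $J''$ in class $j$ by $p-1$ for $j = -1, 0, \dots, p-2$, and equals it for any other $j$. Hence $n(J'') = n''$. Put $N = |n'|$, so that $|n''| = N+p$.

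Let $g$ be $g_{J'}$ or $g_{J''}$. We apply Lemma \ref{global} with $c = 0$ and $\Psi = g$. The degree of $g$ is divisible by $p-1$, and at most two of its clusters have degree not divisible by $p-1$. Hence $p \mid T(g)$ and $\sum_j \mu_j \geq T(g) - 1$. No exact polynomial has degree $T(g)-1$, so $\overline M_{<T(g)} = 0$. As $\varepsilon(T(g)) = 0$, the integer $T(g)$ is regular. Lemmas \ref{detlem} and \ref{global}(2) give $v(\Delta(g)) = \wt(g)$. By \eqref{special},
\[ v(S_N(y')) = \wt(g_{J'}), \qquad v(S_{N+p}(y'')) = \wt(g_{J''}). \]

Define $\sigma$ by $p\sigma = \wt(g_{J''}) - \wt(g_{J'})$. Modulo $p$, only the summand $1$ contributes to these weights. Its coefficient increases by $1$, since $w_0(n'') = w + p-1$. So $p\sigma \equiv 1 \pmod p$. The summand $p^e$ has coefficient $1$ in $\wt(g_{J''})$, because its root is followed in its cluster by exactly $p-1$ roots equal to $\xi_{-1}$. So $\sigma = p^{e-1} + O(1)$ as $e \to \infty$.

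The polynomials $L(1,x,y')$ and $L(1,x,y'')$ have degrees $N$ and $N+p$, and they are congruent modulo $\pi^{p^e}$. For large $e$, the terms of degrees $N$ and $N+p$ of the second polynomial thus have equal valuation on the circle $v(x) = -\sigma$. Every other term has valuation larger by at least $\sigma - O(1)$. Hence $\sigma$ is wild for $y''$.

Finally, append digits $1$ at much more distant positions until every class has $(p-1)(m+2)$ summands. We obtain a balanced integer $y''' > d\sigma$ for which $\sigma$ is still wild. By \eqref{euler}, the zeros of valuation $-\sigma$ are roots of the polynomial $\sum_{a \in A_+} a^{y'''} x^{\deg a} \in A[x]$. By Wan's theorem \cite{Wan}, this polynomial has no repeated root.
\end{proof}

\subsection{The counterexamples}
\begin{theorem} \label{counter}
Let $\pfrak$ have degree $d \geq p$. There is $y \in \ZZ_p$, with all digits $0$ or $1$ and infinitely many equal to $1$, such that the zeros of $L(1,x,y)$ generate an extension of $K_\pfrak$ of infinite separable degree. In particular, \textup{(F)} is false.
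\end{theorem}
\begin{proof}
Apply Lemma \ref{step} repeatedly. At each stage choose the neighbourhood small enough to preserve the digits already chosen and the open conditions already achieved. The limit $y$ has wild numbers $\sigma_1 < \sigma_2 < \cdots$ tending to infinity, each with $p$ distinct zeros.

Let $x_r$ be a zero of valuation $-\sigma_r$. Then $E(x_r)$ is separable and totally ramified of degree $p$, and $\varpi_r := \pi^{1/p - \sigma_r}/x_r$ is a uniformizer of it. By the definition of a wild number, every zero $x$ on this circle satisfies $v(1 + x^pS_{N+p}(y)/S_N(y)) \geq \sigma_r/2$. Hence, for each $E$-embedding $\tau$ of $E(x_r)$,
\[ v(\tau\varpi_r/\varpi_r - 1) \geq \sigma_r/(2p). \]

Suppose that the $x_r$ all lie in a finite separable extension of $E$. Then infinitely many of them generate the same field. Fix an $E$-embedding $\tau$ of that field other than the inclusion. Each uniformizer $\varpi$ generates its ring of integers over $O$, so $v(\tau\varpi - \varpi)$ is finite and independent of $\varpi$. This contradicts the inequality above as $r \to \infty$.
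\end{proof}

\end{document}
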